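\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,booktabs}
\usepackage[margin=28mm]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bL}{\mathbf L}\newcommand{\bU}{\mathbf U}
\newcommand{\bSp}{\mathbf{Sp}}\newcommand{\bO}{\mathbf O}
\newcommand{\cG}{\mathcal G}\newcommand{\AC}{\mathcal{AC}}
\newcommand{\GX}{\mathrm G\mathbf X}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rg}{\rho_{\mathrm{gen}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
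\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The exact probability of generation by a stingray duo]{The exact probability that two elements with large $1$-eigenspaces generate a classical group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasby, Niemeyer and Praeger gave a lower bound for the probability that a stingray duo generates a finite classical group of dimension $d>8$, assuming that both element orders are divisible by primitive prime divisors. We determine this probability exactly, with no assumption on the orders. Their bound $0.975$ for the non-linear types improves to $118305/119296=0.9916\ldots$, and their bounds for the linear type improve to $\prod_{i\ge1}(1-q^{-i})$. Both values are best possible. For $5\le d\le8$ our formula holds up to a bounded number of conjugacy classes of duos. The proof rests on a classification of the groups that stingray duos generate.
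\end{abstract}
\maketitle

\section{Introduction}

A random pair of elements of a large finite simple group almost always generates it \cite{LSh}. Exact generation probabilities are much harder to obtain. Hall's method of M\"obius inversion \cite{Hall} gives them in principle, but it requires control of the subgroup lattice. In this paper we obtain exact values, in unbounded rank, for the pairs of elements that are used in constructive recognition algorithms for classical groups \cite{DLLO,GNP}.

We use the terminology of \cite{GNP}. Let $q$ be a power of a prime $p$ and let $\bX\in\{\bL,\bU,\bSp,\bO^+,\bO^-\}$. Put $Q=q^2$ if $\bX=\bU$ and $Q=q$ otherwise, and let $\F=\F_Q$ and $V=\F^d$. A classical group of type $\bX$ is a group $G$ with $\Omega\bX_d(q)\le G\le\GX_d(q)$. Here $\GX_d(q)$ is the full isometry group, and $\Omega\bX_d(q)$ is $\SL_d(q)$, $\mathrm{SU}_d(q)$, $\Sp_d(q)$ or $\Omega^\pm_d(q)$.

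An element $g$ is an \emph{$e$-stingray element} if $V=U_g\oplus F_g$, where $F_g$ is its fixed space and $g$ is irreducible on the $e$-space $U_g$. It is \emph{ppd} if $Q$ has order $e$ modulo some prime divisor of $|g|$. An \emph{$(e_1,e_2)$-stingray duo} is a pair $(g_1,g_2)$ of $e_i$-stingray elements with $V=U_{g_1}\oplus U_{g_2}$. It is \emph{generating} if $\langle g_1,g_2\rangle$ contains $\Omega\bX_d(q)$. For $\bX=\bSp$ with $q$ even, every duo preserves a quadratic form, and one asks instead that it contain some $\Omega^\pm_d(q)$. Let $\rg=\rg(g_1,g_2,G)$ be the proportion of generating duos among the duos in $g_1^G\times g_2^G$.

Conjugate ppd elements were treated by Praeger, Seress and Yal\c c\i nkaya \cite{PSY}. The strongest earlier result is \cite[Theorem 1.3]{GNP}: if both $g_i$ are ppd, $2\le e_2\le e_1$ and $d>8$, then
\[
\rg\ge1-\lambda_\bX(q^{-1}+q^{-2})-\kappa_\bX(q)\,q^{-d+3},
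\]
where $\lambda_\bL=1$, $\lambda_\bX=0$ otherwise, and $\kappa_\bX(q)$ is explicit and bounded. That theorem also gives $\rg>0.975$ for $\bX\ne\bL$. For $\bX=\bL$ it gives $\rg>0.248$ if $q=2$ and $\rg>0.555$ if $q\ge3$.

Our main theorem replaces the inequality by an equality and removes the ppd hypothesis. It expresses $\rg$ through the following counts from linear algebra.

\begin{definition}\label{d:par}
Let $U_1,U_2$ be $\F$-spaces of dimensions $e_1,e_2\ge1$.
\begin{enumerate}[(a)]
\item For $\bX=\bL$, a \emph{parameter} is a pair of linear maps $M\colon U_2\to U_1$ and $M'\colon U_1\to U_2$. It is \emph{irreducible} if $M\ne0$, $M'\ne0$ and $1-MM'$ is invertible.
\item For $\bX\ne\bL$, give each $U_i$ a nondegenerate unitary, symplectic or minus type quadratic form, according to $\bX$. A linear map $M\colon U_2\to U_1$ extends these forms to $U_1\oplus U_2$ by the rule $\beta(u_1,u_2)=\beta(u_1,u_2M)$, where $\beta$ denotes the sesquilinear form. We call $M$ a \emph{parameter} if the extended form is nondegenerate of type $\bX$. It is \emph{irreducible} if $M\ne0$.
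\end{enumerate}
Write $N_\bX=N_\bX(q;e_1,e_2)$ for the number of parameters, and $I_\bX=I_\bX(q;e_1,e_2)$ for the number of irreducible ones.
\end{definition}

These numbers are evaluated in \eqref{e:IL} and \eqref{e:N}. For $b$ dividing $\gcd(e_1,e_2)$ put
\[
J_\bX(q,b)=\begin{cases}
I_\bX(q^b;e_1/b,e_2/b)&\text{if $\bX\in\{\bL,\bU\}$, or both $e_i/b$ are even,}\\
I_\bU(q^{b/2};e_1/b,e_2/b)&\text{if $\bX\in\{\bSp,\bO^+\}$ and both $e_i/b$ are odd,}\\
0&\text{otherwise.}
\end{cases}
\]
Put also
\[
w_\bL(q)=\frac{(q^{e_1}-1)(q^{e_2}-1)}{q-1},\qquad w_\bU(q)=\frac{(q^{e_1}+1)(q^{e_2}+1)}{q+1},
\]
and $w_\bX(q)=(q^{e_1/2}+1)(q^{e_2/2}+1)$ for the other types. Let $f_i$ be the characteristic polynomial of $g_i$ on $U_{g_i}$, and let $h$ be the degree of $\F$ over the field generated by the coefficients of $f_1$ and $f_2$. With $\mu$ the M\"obius function, define
\[
A_\bX(q)=\sum_{b\mid\gcd(e_1,e_2)}\mu(b)\,b\,J_\bX(q,b),\qquad
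B_\bX(q)=\sum_{c\mid h}\mu(c)\,\frac{A_\bX(q^{1/c})}{w_\bX(q^{1/c})}.
\]

It remains to define a correction term $x_\bX$. Call $f_i$ \emph{cyclotomic} if $f_i=1+t+\dots+t^{e_i}$. Write $[P]$ for $1$ or $0$ according as $P$ is true or false. Let $C$ be the condition that both $f_i$ are cyclotomic. Let $C_a$ be the condition that one $f_i$ is cyclotomic and the other has the form $t^e-a$. Let $\psi(q)$ be the number of $\lambda\in\F_q\setminus\{0,1,-1\}$ with $\F_p(\lambda)=\F_q$. Using Jacobi symbols, set $x_\bU=0$, $x_\bSp=[q=2][C]$, and
\begin{align*}
x_{\bO^\varepsilon}&=[q=p]\,[C]\,\bigl[\varepsilon=\bigl(\tfrac p{d+1}\bigr)\bigr]
+[q=p>2]\,\bigl[\varepsilon=\bigl(\tfrac{-1}p\bigr)^{d/2}\bigr]\Bigl(\frac{e_1e_2}2[C]+[C_{-1}]\Bigr),\\
x_\bL&=\frac{e_1e_2}2\,\psi(q)\,[C]+[h=1]\,[C_a\text{ for some }a\ne-1]+x'.
\end{align*}
Here $x'=B_\bSp(q)+[q\text{ odd}]\,(B_{\bO^+}(q)+B_{\bO^-}(q))$ if $\lambda\mapsto\lambda^{-1}$ permutes the roots of each $f_i$. If $q$ is a square and $\lambda\mapsto\lambda^{-\sqrt q}$ permutes the roots of each $f_i$, then $x'=B_\bU(\sqrt q)$. Otherwise $x'=0$.

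\begin{theorem}\label{t:main}
Let $G$ be a classical group of type $\bX$ and dimension $d=e_1+e_2\ge5$, where $2\le e_2\le e_1$. For $i=1,2$ let $g_i\in G$ be any $e_i$-stingray element. If $d>8$, or if $\max\{|g_1|,|g_2|\}>30$, then
\[
\rg(g_1,g_2,G)=\frac{w_\bX(q)}{N_\bX}\,\bigl(B_\bX(q)-x_\bX\bigr).
\]
In the remaining cases the same formula holds with $x_\bX+y$ in place of $x_\bX$, where $y$ is a non-negative integer bounded by an absolute constant.
\end{theorem}

The theorem depends on the following classification. An absolutely irreducible group can be written over its \emph{trace field}, the field generated by its traces, so the assumption on this field costs nothing.

\begin{theorem}\label{t:class}
Let $(g_1,g_2)$ be an $(e_1,e_2)$-stingray duo on $\F^d$ with $2\le e_2\le e_1$ and $d\ge5$. Suppose that $H=\langle g_1,g_2\rangle$ is absolutely irreducible with trace field $\F$. Then one of the following holds.
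\begin{enumerate}[\rm(a)]
\item $H$ is a classical group of some type $\bY$ with natural module $\F^d$.
\item $C$ holds, $p\nmid d+1$, and $H=A_{d+1}$ acts on its deleted permutation module. The $g_i$ are cycles whose supports meet in one point.
\item $C$ or some $C_a$ holds, and $H$ is one of the monomial groups of Proposition~$\ref{p:imp}$.
\item $d\le8$, both $|g_i|\le30$, and $|H/Z(H)|$ is bounded by an absolute constant.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
In the setting of Theorem~$\ref{t:main}$, suppose that $d>8$.
\begin{enumerate}[\rm(a)]
\item If $\bX\ne\bL$ then $\rg\ge118305/119296$, with equality when $(\bX,q,e_1,e_2)=(\bO^+,2,10,2)$. If $\bX=\bL$ then $\rg>\prod_{i\ge1}(1-q^{-i})$, and for each $q$ this product is the infimum of $\rg$.
\item The following bounds hold, and none of the exponents can be improved in general:
\begin{align*}
0\le I_\bL/N_\bL-\rg&\le6\,q^{-(2e_1e_2-d+1)/2}&&(\bX=\bL),\\
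1-\rg&\le36\,q^{-2(2e_1e_2-d+1)/3}&&(\bX=\bU),\\
1-\rg&\le46\,q^{-e_1e_2/2}+18\,[h>1]\,q^{-(2e_1e_2-d)/3}&&(\bX=\bSp,\bO^\pm).
\end{align*}
With other absolute constants, these bounds also hold for $5\le d\le8$.
\end{enumerate}
\end{corollary}

\subsection{Comments on Theorem~\ref{t:main}}

(a) The term $y$ is needed when $d=8$. Cut the Dynkin diagram $E_8$ into two diagrams $A_4$, and reduce their Coxeter elements modulo a prime $p\ge7$ with $p\equiv\pm2\pmod5$. This gives a $(4,4)$-duo whose parameter has rank one, so it is absolutely irreducible (Section~\ref{s:fields}). It lies in $W(E_8)$ and $|g_1g_2|=30$, so it falls only under Theorem~\ref{t:class}(d). We do not determine $y$ for $5\le d\le8$.

(b) Corollary~\ref{c:main}(b) fails for $d=4$. Let $p\equiv2\pmod3$ be large. Two elements of order $3$ generating $\SL_2(p)$ act on the symmetric cube as a $(2,2)$-duo in $\Sp_4(p)$. Varying the trace of their product gives at least $p/3-O(1)$ conjugacy classes of such duos. By Lemma~\ref{l:par}, $1-\rg$ is then at least a constant multiple of $p^{-1}$.

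(c) The irreducible duos of type $\bL$ were counted in \cite{GNP3}, also by means of pairs of matrices. For ppd elements of prime order, the alternating and monomial examples with both $f_i$ cyclotomic appear in \cite[Sections 6 and 12]{GNP}. Exponents close to those of Corollary~\ref{c:main}(b) occur in the estimates given there for individual Aschbacher classes. Our term $J_\bSp(q,2)$ includes duos in $\GU_{d/2}(q)$ for even $q$, which are not listed in \cite[Section 7]{GNP}.

(d) Sections~\ref{s:duos} and~\ref{s:fields} show that $B_\bX(q)$ counts conjugacy classes of duos. Sections~\ref{s:geo} and~\ref{s:as} prove the cases of Theorem~\ref{t:class}, following the Aschbacher classes $\AC_i$. Section~\ref{s:as} uses the classification of finite simple groups and published tables of degrees, characters and element orders. The results are assembled in Section~\ref{s:proofs}.

\section{Stingray duos and their parameters}\label{s:duos}

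\begin{hypothesis}\label{hyp}
The pair $(g_1,g_2)$ is an $(e_1,e_2)$-stingray duo on $V$, with $2\le e_2\le e_1$ and $d\ge5$. We write $H=\langle g_1,g_2\rangle$, $U_i=U_{g_i}$ and $F_i=F_{g_i}$. The field $k$ is an algebraic closure of $\F$, and $\chi$ is the Brauer character of $V$.
\end{hypothesis}

\subsection{Eigenvalues}
Each $g_i$ is semisimple. Its eigenvalues other than $1$ are simple, and all have order $|g_i|\ge3$. Its only repeated eigenvalue is $1$, and $\dim F_2=e_1\ge d/2$. Every nontrivial power of $g_i$ has fixed space $F_i$, and so is not a scalar. Finally, $e_i$ is the order of $Q$ modulo $|g_i|$.

\begin{lemma}\label{l:basic}
Assume Hypothesis~$\ref{hyp}$, and extend scalars to $k$.
\begin{enumerate}[\rm(a)]
\item If $H$ preserves a nondegenerate form up to scalars, then it preserves the form. If $H\le k^\times\GL_d(\F_0)$ in some basis, for a finite field $\F_0$, then $H\le\GL_d(\F_0)$.
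\item Some generator $g$ of $\langle g_2\rangle$ satisfies $|\chi(g)|\ge e_1-1$.
\item Suppose that $g_i$ permutes the summands of a direct decomposition of $V$. Then either
\begin{enumerate}[\rm(i)]
\item every summand moved by $g_i$ lies in $U_i$; or
\item $f_i$ is cyclotomic, $g_i$ permutes $|g_i|=e_i+1$ summands of dimension one cyclically, and $g_i$ is the identity on the other summands.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A similarity with multiplier $c$ has $1$ and $c$ as eigenvalues of equal multiplicity, so $c=1$ for each $g_i$. If $zg_i\in\GL_d(\F_0)$ with $z\in k^\times$, then $z$ is the only repeated eigenvalue of this matrix, so $z\in\F_0$.

(b) With $m=|g_2|$, the average of $\chi$ over the generators is $e_1+e_2\mu(m)/\varphi(m)$, and $e_2\le\varphi(m)$.

(c) Let $W$ be the sum of a cycle of $c>1$ summands. If (i) fails for $W$, then $1$ is an eigenvalue on $W$. All $c$th roots of unity then occur on $W$ with equal multiplicity. The nontrivial ones have order $|g_i|$, so $c=|g_i|$ is prime. Thus $W$ is a free $\langle g_i\rangle$-module. It has rank one because the nontrivial eigenvalues are simple, and it contains $U_i$.
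\end{proof}

\subsection{Parameters}
Fix $\bX$, $f_1$ and $f_2$. A \emph{class} will mean a $\GL(V)$-conjugacy class of duos with these polynomials. It is \emph{of type $\bX$} if its duos preserve a nondegenerate form of type $\bX$; for $\bL$ this is no condition.

On the space $U_i$ of Definition~\ref{d:par}, fix an isometry $a_i$ with characteristic polynomial $f_i$, and let $K_i$ be the field $\F[a_i]$. If $\bX\ne\bL$, the adjoint map is the involution $x\mapsto\bar x$ of $K_i$, and the $a_i$-invariant sesquilinear forms on $U_i\cong K_i$ are the forms $\mathrm{Tr}(cx\bar y)$. Since norms are surjective, $(U_i,a_i)$ is unique up to isometry. Also $e_i$ is odd for $\bU$ and even for $\bSp$ and $\bO^\pm$. By Witt's theorem and \cite[Proposition 2.6]{GNP}, $g_i^G$ consists of all stingray elements of $\GX(V)$ with polynomial $f_i$. The centraliser $T_i$ of $a_i$ in the isometry group of $U_i$ has order $q^{e_i}-1$ for $\bL$, $q^{e_i}+1$ for $\bU$, and $q^{e_i/2}+1$ otherwise.

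A parameter defines a duo on $U_1\oplus U_2$: let $g_i$ act as $a_i$ on $U_i$, with
\[
F_1=\{u-uM: u\in U_2\},\qquad F_2=\{u-uM':u\in U_1\}.
\]
For $\bX\ne\bL$ we take $M'$ to be the adjoint of $M$, so that $F_i=U_i^\perp$. For $\bSp$ with $q$ even, $a_i$ preserves a unique quadratic form on $U_i$ with the given polar form. Hence the duo preserves a quadratic form, as stated in the introduction.

\begin{lemma}\label{l:par}
\begin{enumerate}[\rm(a)]
\item $\rg$ is the proportion of parameters whose duo is generating.
\item A parameter is irreducible if and only if its duo generates an irreducible group.
\item Each absolutely irreducible class of type $\bX$ arises from exactly $w_\bX(q)$ parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a duo in $g_1^G\times g_2^G$ together with isometries $(U_i,a_i)\to(U_{g_i},g_i)$. Such data correspond bijectively to a parameter together with an isometry $U_1\oplus U_2\to V$. Each duo occurs $|T_1||T_2|$ times, and each parameter occurs $|\GX(V)|$ times. This gives (a).

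A duo is irreducible exactly when $F_1\cap F_2=0$, $F_1\ne U_2$ and $F_2\ne U_1$, by \cite[Section 3]{GNP3}. This is (b).

Let $z$ be the number of scalars in $\GX(V)$. By the first paragraph, a $\GX(V)$-orbit of absolutely irreducible duos accounts for $|T_1||T_2|/z$ parameters. The invariant form is unique up to a scalar, so two such duos in one class are conjugate under a similarity. Only scalars centralise them. Hence a class contains two $\GX(V)$-orbits if $\bX\in\{\bSp,\bO^\pm\}$ and $q$ is odd, and one orbit otherwise. Part (c) follows.
\end{proof}

We now evaluate the counts. Put $\omega(j)=\prod_{i=1}^j(1-q^{-i})$. In type $\bL$, if $M$ has rank $j$ then $1-MM'$ is invertible for a proportion $\omega(j)$ of the maps $M'$. Hence
\begin{equation}\label{e:IL}
N_\bL=q^{2e_1e_2},\qquad I_\bL=\sum_{j=1}^{e_2}\bigl(q^{e_1e_2}\omega(j)-1\bigr)\prod_{i=0}^{j-1}\frac{(q^{e_1}-q^i)(q^{e_2}-q^i)}{q^j-q^i}.
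\end{equation}
For $\bX\ne\bL$, consider the pairs of subspaces of $V$ isometric to $U_1$ and $U_2$, and let $\mathbf k$ be the proportion of these pairs that span $V$. Counting isometries $U_1\oplus U_2\to V$ gives
\begin{equation}\label{e:N}
N_\bX=\frac{\mathbf k\,|\GX(V)|}{|\mathrm{Isom}(U_1^\perp)|\,|\mathrm{Isom}(U_2^\perp)|},\qquad I_\bX=N_\bX-[\bX\ne\bO^-].
\end{equation}
Explicit formulae for $\mathbf k$ are given in \cite{DV1,DV2}, except for quadratic forms in characteristic $2$. In that case we leave $N_\bX$ as the count in Definition~\ref{d:par}. For $d\ge5$ one has $\mathbf k\ge1-3/(2Q)\ge1/4$ by \cite{GIM}. For $d>8$ the quotient of group orders in \eqref{e:N} is at least $\frac5{22}Q^{e_1e_2}$, by \cite[Proposition 4.4(d)]{GNP}. Therefore
\begin{equation}\label{e:Nbd}
N_\bX\ge Q^{e_1e_2}/17.6\qquad(d>8).
\end{equation}
The order formulae give the same bound with another constant for $5\le d\le8$.

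\section{$\AC_3$ and $\AC_5$: Extension fields and subfields}\label{s:fields}

\begin{proposition}\label{p:fields}
Exactly $A_\bX(q)$ parameters give absolutely irreducible duos. Exactly $B_\bX(q)$ absolutely irreducible classes of type $\bX$ have trace field $\F$.
\end{proposition}

\begin{proof}
The endomorphism field of an irreducible duo preserves each $U_i$, and so embeds in each $K_i$. Its degree over $\F$ therefore divides $\gcd(e_1,e_2)$.

Let $b\mid\gcd(e_1,e_2)$ and $E=\F_{Q^b}$. Fix an $\F$-embedding of $E$ in $K_1$. Each of the $b$ embeddings of $E$ in $K_2$ makes $U_1\oplus U_2$ an $E$-space. The degree of the endomorphism field is divisible by $b$ if and only if $M$ and $M'$ are $E$-linear for one of these embeddings. That embedding is unique, since $M\ne0$. Note that $b$ then divides the rank of $M$.

We claim that each embedding admits $J_\bX(q,b)$ irreducible parameters with $M$ and $M'$ both $E$-linear. For $\bL$ this is clear. For the other types, such a parameter can exist only if the involutions of $K_1$ and $K_2$ agree on $E$. When they agree, the forms on the $U_i$ are traces of forms over $E$. The form defined by an $E$-linear map $M$ is then the trace of the form that $M$ defines over $E$, and one is nondegenerate exactly when the other is.

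For $\bU$, both involutions are nontrivial on $E$, and the forms over $E$ are unitary. For $\bSp$ and $\bO^\pm$, the involution of $K_i$ is trivial on $E$ exactly when $e_i/b$ is even. If both quotients are even, the forms over $E$ are symplectic or quadratic, and taking traces preserves their signs. If both are odd, the forms over $E$ are unitary after scaling. In this last case $d/b$ is even, so an associated quadratic form on $U_1\oplus U_2$ has plus type \cite[Section 4.3]{KL}. The claim follows, and M\"obius inversion gives the first assertion.

The trace field of an absolutely irreducible duo contains the coefficients of the $f_i$, so its index $c$ in $\F$ divides $h$. Since the $f_i$ are irreducible over $\F$, we have $\gcd(h,e_1e_2)=1$. Thus $h$ is odd for $\bSp$ and $\bO^\pm$. It is odd for $\bU$ too, since otherwise $f_i\in\F_q[t]$ would be self-reciprocal and irreducible of odd degree greater than one.

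Let $c\mid h$ and $\F_0=\F_{Q^{1/c}}$. By the Noether--Deuring theorem, the absolutely irreducible classes with trace field in $\F_0$ correspond bijectively to the absolutely irreducible classes over $\F_0$. Invariant forms descend to $\F_0$, and their type is unchanged because $c$ is odd when $\bX\ne\bL$. By Lemma~\ref{l:par}(c), there are $A_\bX(q^{1/c})/w_\bX(q^{1/c})$ such classes of type $\bX$. A second M\"obius inversion completes the proof.
\end{proof}

\section{$\AC_2$, $\AC_4$, $\AC_6$ and $\AC_7$: Decompositions and symplectic type groups}\label{s:geo}

In this section and the next we assume Hypothesis~\ref{hyp} with $H$ absolutely irreducible. We extend scalars to $k$ without changing notation.

\begin{proposition}\label{p:imp}
If $H$ is imprimitive, then $H$ is monomial and one of the following holds.
\begin{enumerate}[\rm(a)]
\item Some $C_a$ holds. There is exactly one such duo up to conjugacy. Its trace field is $\F_p(a)$, and it preserves a nondegenerate form only if $a=-1$.
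\item $C$ holds. Up to conjugacy the duos correspond to the triples $(i,j,\lambda)$, modulo $(i,j,\lambda)\sim(-i,-j,\lambda^{-1})$. Here $i$ and $j$ are nonzero residues modulo $e_1+1$ and $e_2+1$, and $\lambda\in k\setminus\{0,1\}$. The trace field is $\F_p(\lambda)$, the map $M$ has rank two, and a nondegenerate form is preserved only if $\lambda=-1$.
\end{enumerate}
When $a=-1$ or $\lambda=-1$, the prime $p$ is odd and $H$ preserves the sum of $d$ squares.
\end{proposition}

\begin{proof}
The group $H$ is transitive on the summands. Suppose that both $g_i$ satisfy Lemma~\ref{l:basic}(c)(i). Then they move disjoint sets of summands, so one of them moves every summand. This gives $U_i=V$, which is false. Hence some $g_i$ satisfies (c)(ii), and the summands are lines. Let $\Delta_i$ be the set of lines on which $g_i$ is not the identity. As $V=U_1+U_2$, the union $\Delta_1\cup\Delta_2$ contains all $d$ lines.

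Suppose that only one element satisfies (c)(ii), and let $g_j$ be the other. Then $U_j$ is the sum of the $e_j$ lines in $\Delta_j$, and $|\Delta_1\cap\Delta_2|=1$. By transitivity $\Delta_j$ is a single cycle, so $f_j=t^{e_j}-a$. Choosing basis vectors along the two cycles determines both matrices, with entries in $\F_p(a)$. Conversely, these matrices form an irreducible duo with $M$ of rank one, so the duo is absolutely irreducible. An invariant bilinear form forces $a=a^{-1}$, and hence $a=-1$.

Suppose now that both elements satisfy (c)(ii). Then $\Delta_1\cap\Delta_2$ consists of two lines $P,P'$. Define $i,j$ by $Pg_1^i=P'=Pg_2^j$, and define $\lambda$ by $vg_2^j=\lambda vg_1^i$ for $v\in P$. These data determine the matrices, with entries in $\F_p(\lambda)$. Exchanging $P$ and $P'$ gives the stated equivalence. Each of the conditions $U_1\cap U_2=0$ and $F_1\cap F_2=0$ is equivalent to $\lambda\ne1$, and the duo is then irreducible.

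The image of $M$ is spanned by $u$ and $ug_1^i$, where $u$ is the projection to $U_1$ of a nonzero vector of $P$. If this plane were a line over $\F_{Q^2}\subseteq K_1$, then $a_1^i\in\F_{Q^2}$, contrary to $e_1\ge3$. So the duo is absolutely irreducible.

For nonzero residues $i',j'$, the element $g_1^{i'}g_2^{-j'}$ fixes one of the $d$ lines only if $(i',j')=\pm(i,j)$. Its trace is then $\lambda^{\mp1}$. Thus the traces determine the triple up to equivalence, and an invariant bilinear form forces $\lambda=\lambda^{-1}$. In neither case is there an invariant unitary form, since a cyclotomic $f_i$ has even degree.
\end{proof}

\begin{lemma}\label{l:tensor}
The element $g_2$ does not permute the factors of a decomposition $V=V_1\otimes\dots\otimes V_j$ with $j\ge2$ and all $\dim V_i\ge2$.
\end{lemma}

\begin{proof}
If $g_2$ is intransitive on the factors, we may write $g_2=a\otimes b$. If $a$ has a repeated eigenvalue $\alpha$, then $\alpha\beta=1$ for every eigenvalue $\beta$ of $b$. So $b$ is a scalar and every eigenvalue of $g_2$ is repeated, which is false. Hence $a$ and $b$ have simple spectra. This gives $d/2\le e_1\le\sqrt d$, contrary to $d\ge5$.

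If $g_2$ is transitive, write $d=n^j$. Transport an eigenbasis for $g_2^j$ on $V_1$ to the other factors. Then $g_2$ permutes the lines of the product basis and fixes exactly $n$ of them. Lemma~\ref{l:basic}(c) gives $n^j/2\le e_1\le n+1$, so again $d\le4$.
\end{proof}

Let $E$ be an irreducible $r$-group of symplectic type, in characteristic other than $r$, and let $W=E/Z(E)$. Let $g$ be a semisimple matrix of finite order normalising $E$, with ordinary or Brauer trace $\theta(g)$. Coset representatives for $W$ form a basis of the matrix algebra, and $g$ acts monomially on this basis by conjugation. This gives the standard inequality
\begin{equation}\label{e:trace}
|\theta(g)|^2\le|C_W(g)|.
\end{equation}

\begin{lemma}\label{l:c6}
If $H$ normalises such a group $E$, then $d=5$ and Theorem~$\ref{t:class}${\rm(d)} holds.
\end{lemma}

\begin{proof}
Write $d=r^n$ and choose $g$ as in Lemma~\ref{l:basic}(b). A $g$-invariant orthogonal decomposition of the symplectic space $W$ would contradict Lemma~\ref{l:tensor}. An orthogonally indecomposable isometry has at most two Jordan blocks with eigenvalue $1$, so $|C_W(g)|\le r^2$. By \eqref{e:trace}, $r^n/2-1\le r$, which forces $n=1$. If $g$ centralised $W$, it would lie in $k^\times E$ and have simple spectrum. Hence $(r-1)/2\le\sqrt r$, so $r=5$. Finally $H/Z(H)\le5^2.\Sp_2(5)$, and element orders in this group are at most $25$.
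\end{proof}

\section{$\AC_9$: Almost simple groups}\label{s:as}

\begin{hypothesis}\label{hyp9}
Hypothesis~$\ref{hyp}$ holds, and $H$ is primitive over $k$ with trace field $\F$. The group $H/Z(H)$ is almost simple with socle $S$, and $L=H^{(\infty)}$ is quasisimple and absolutely irreducible.
\end{hypothesis}

\begin{proposition}\label{p:as}
Under Hypothesis~$\ref{hyp9}$, one of parts {\rm(a), (b), (d)} of Theorem~$\ref{t:class}$ holds.
\end{proposition}

The proof occupies the whole section. If $L\le\GL_d(\F_0)$ in some basis, then $H\le k^\times\GL_d(\F_0)$. So by Lemma~\ref{l:basic}(a), $L$ cannot be written over a proper subfield of $\F$.

\subsection{Defining characteristic}
Suppose that $S$ has Lie type in characteristic $p$. We exclude $\Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$. These are treated later as $A_6$, $\PSU_3(3)$, $\PSL_2(8)$ and a sporadic group. We show that Theorem~\ref{t:class}(a) holds.

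The group $L$ is an image of $\cG^\sigma$, where $\cG$ is a simply connected simple algebraic group of rank $l$ and $\sigma$ is a Steinberg endomorphism. By Steinberg's theorems \cite[Section 5.4]{KL}, $V$ is uniquely a tensor product of twists of restricted modules. For $B_2$ and $F_4$ with $p=2$, and $G_2$ with $p=3$, we use twists by the special isogeny.

The automorphism induced by $g_2$ fixes $V$, so it permutes these factors. By Schur's lemma so does $g_2$, and Lemma~\ref{l:tensor} leaves a single factor. Thus we may take $V$ restricted, of highest weight $\lambda$. By uniqueness again, $g_2$ induces an automorphism of $\cG$ as an algebraic group. Write $X_\alpha$ for the root vectors of the Lie algebra, acting on $V$. For modules of small dimension we refer to \cite{Lub}.

We claim that the image of $\cG$ is $\SL(V)$, $\Sp(V)$ or $\mathrm{SO}(V)$.

\medskip\noindent\emph{Case 1: $g_2$ is a scalar multiple of the image of a semisimple element $x\in\cG$.}
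Testerman and Zalesski show that if a non-central, non-regular semisimple element has at most one repeated eigenvalue on a nontrivial irreducible module, then the module is a natural module of a classical group \cite[Theorem 1.3]{TZ}. This includes dimension $6$ for $A_3$ and dimension $5$ for $C_2$. So assume that $x$ is regular.

Each $X_\alpha$ maps $F_2$ into an eigenspace of $g_2$ for an eigenvalue other than $1$. So $X_\alpha$ has rank at most one on $F_2$. Let $\Sigma$ be a set of positive roots whose root vectors have the highest weight line as their common kernel. Then
\begin{equation}\label{e:Sigma}
e_1\le|\Sigma|+1,
\end{equation}
and equality forces the highest weight line to lie in $F_2$. As $V$ is restricted, we may use any $\Sigma$ whose root vectors generate all the positive root vectors.

We may take $\Sigma$ to be a base, unless $p=2$ and $\cG$ is not simply laced, or $p=3$ and $\cG=G_2$. We may also do so whenever $V$ is minuscule. Apply \eqref{e:Sigma} to every base. Then either $d\le2l$, or $e_1=l+1$ and $F_2$ contains the weight lines of all Weyl conjugates of $\lambda$. In the first case the claim holds. In the second, $\lambda$ has at most $l+1$ conjugates, so $\cG=A_l$ and $V$ is a symmetric power of the natural module or its dual. Since $F_2\ne V$ and $5\le d\le2l+2$, it is the symmetric square for $A_2$. But then the three distinct eigenvalues of $x$ have equal squares, which is impossible.

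In the excepted characteristics we can choose $|\Sigma|\le2l-1$. For $B_l$, $C_l$ and $F_4$, add to a base the simple roots of the subsystem of long roots. For $G_2$, one extra root suffices. Thus $d\le4l$. Apart from natural modules, this leaves the spin modules of $B_3$ and $B_4$, which are minuscule, and $G_2$ with $d=6,7$.

For $G_2$ we may take the nonzero weights to be the short roots $\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3$, where $\epsilon_1+\epsilon_2+\epsilon_3=0$. The repeated eigenvalue of $x$ is $\pm1$ by self-duality, and it has multiplicity at least $3$. Either sign forces some $\epsilon_i(x)=1$, contrary to regularity.

\medskip\noindent\emph{Case 2: $g_2$ induces a graph symmetry $\gamma$ of order $j>1$.}
Here $\cG$ is simply laced. Being semisimple, $g_2$ normalises a Borel subgroup and a maximal torus in it \cite[Theorem 7.5]{St}. So it permutes the weight spaces as $\gamma$ does. Lemma~\ref{l:basic}(c)(ii) would require $\cG=D_4$ with exactly three moved weights. This is impossible, since the moved weights then come in pairs $\pm\xi$. Hence all moved weight spaces lie in $U_2$, and $F_2$ lies in the sum of the fixed ones.

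Let $\alpha$ be a root moved by $\gamma$. The $j$ images of $F_2X_\alpha$ under $1,g_2,\dots,g_2^{j-1}$ involve disjoint sets of moved weights. They are therefore independent subspaces of $U_2$. They lie in one eigenspace of $g_2^j$, and such an eigenspace meets $U_2$ in dimension at most $j$. So $X_\alpha$ has rank at most one on $F_2$. Moreover $X_\alpha$ and $X_{\gamma\alpha}$ have the same kernel on $F_2$.

Let $l_0$ be the number of $\gamma$-orbits of simple roots. Choose one root from each nontrivial orbit. For each fixed simple root, take the sum of the simple roots on the path from it to a chosen moved simple root adjacent to the fixed part of the diagram. This gives $l_0$ moved roots. Their root vectors, together with those of their negatives and of all $\gamma$-images, generate all root vectors. These have no common kernel on $V$, so $e_1\le2l_0$ and $d\le4l_0$. The only $\gamma$-stable modules this small are the natural modules of $D_l$, including $D_3=A_3$. The claim is proved.

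\medskip
It follows that $L$ is a classical group on its natural module, unless $\cG=D_4$ and the graph symmetry of $\sigma$ moves $\lambda$. In that event $g_2$ falls under Case 1, with $x$ fixed by $\sigma$ modulo the centre. So $x$ has the same eigenvalue multiplicities on $V$ as on another $8$-dimensional module. After multiplying by a central element, $x$ has eigenvalues $a^{\pm1},b^{\pm1},1,1,1,1$ on $V$. All its eigenvalues on the other two modules then have even multiplicity, which is a contradiction.

The normaliser of the classical group $L$ consists of scalar multiples of similarities. Lemma~\ref{l:basic}(a) now gives Theorem~\ref{t:class}(a).

\subsection{Small dimensions and fully deleted permutation modules}
From now on $S$ is not covered by the previous subsection. If $d\le8$ then, by \cite{HM}, $S$ is $A_n$ with $n\le10$, $\PSL_2(s)$ with $s\le17$, or one of
\[
\PSL_3(4),\ \PSU_3(3),\ \PSU_4(2),\ \PSU_4(3),\ \Sp_6(2),\ \Omega_8^+(2),\ {}^2B_2(8),\ M_{11},\ M_{12},\ M_{22},\ J_1,\ J_2.
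\]
Element orders in their automorphism groups are at most $30$ \cite{Atlas}, so Theorem~\ref{t:class}(d) holds. We assume henceforth that $d>8$.

Suppose that $L=A_n$ acts on its fully deleted permutation module, so $n=d+\delta$ with $\delta\in\{1,2\}$. Write $g_i=z\pi$ with $z\in k^\times$ and $\pi\in S_n$. The spectrum of $\pi$ consists of the $c$th roots of unity for each cycle length $c$, with $\delta$ copies of $1$ removed. Its only repeated eigenvalue is $z^{-1}$, so $z=\pm1$.

If $z\ne1$, then $1$ is not an eigenvalue of $\pi$, and $-1$ is repeated. So $\pi$ has exactly two cycles, both of even length, and one has length $c\ge6$. Then $g_i$ has eigenvalues of orders $c$ and $c/2$, which is impossible. Hence $z=1$, and $g_i$ is a single cycle of prime length $e_i+1$.

The two supports meet, since $H$ is not abelian. As $V=U_1+U_2$, their union has at least $d+1$ points, so they meet in exactly one point. Thus $H=A_{d+1}$, and $V$ is the sum-zero module on the union. Irreducibility gives $p\nmid d+1$. This is Theorem~\ref{t:class}(b).

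It remains to show that no other pair $(S,V)$ occurs. Suppose that one does.

\subsection{The case where $g_1$ is a ppd element}
We begin with a bound that needs no ppd assumption. By \cite[Theorem 7.1]{GS}, every eigenspace of a non-scalar element of $H$ has codimension greater than $\max\{2,\sqrt d/2\}$, unless $S=\PSU_5(2)$ and $d=10$. In the exceptional case, $e_2=2$ would give $e_1=8$. Then $|g_1|$ would be divisible by $32$ or by a prime congruent to $1$ modulo $8$, and $\Aut(S)$ has no such element. Hence
\begin{equation}\label{e:GS}
e_2\ge3,\qquad d<4e_2^2,\qquad |g_2|\nmid24.
\end{equation}
The last statement holds because every unit modulo $24$ has order at most $2$.

Now let $g_1$ be ppd. If $e_1=d/2$, then \cite[Theorem 1.2 and Lemma 3.1]{GNPZ} show that for $d>8$ only classical groups and fully deleted permutation modules occur. If $e_1>d/2$, we use the classification in \cite{GPPS}, whose relevant entries are extracted in \cite[Section 12.2]{GNP}. Outside the cases already treated, the only entry with $d>8$ and $e_1\le d-3$ has $S=\PSL_2(2^c)$, $c$ prime, $d=2^c+1$ and $e_2=3$.

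By \eqref{e:GS}, $c\in\{3,5\}$. As $e_2=3$, the order of $g_2$ is divisible by $9$ or by a prime congruent to $1$ modulo $3$. So some power of $g_2$ has odd prime order and lies in $k^\times L$. Its character value has modulus at most $2$. Its eigenspaces therefore have dimension at most $(d+4)/3<d-3$, a contradiction.

\subsection{The case where $g_1$ is not a ppd element}
Let $m$ be the least divisor of $|g_1|$ modulo which $Q$ has order $e_1$, and let $g\in\langle g_1\rangle$ have order $m$. Then $g$ is an $e_1$-stingray element, and $\Aut(S)$ has an element of order $m$. The number $m$ is composite, and $m\not\equiv2\pmod4$ by minimality. Hence
\begin{equation}\label{e:phi}
d\le2e_1\le2\varphi(m),\qquad\text{and}\qquad d\le2e_1\le\varphi(m)\ \text{ if $m$ is not a prime power.}
\end{equation}

\medskip\noindent\emph{Step 1: $e_1\ge7$.}
Otherwise $e_1\in\{5,6\}$ and $9\le d\le12$. If $e_1=5$ then $25\mid m$. If $e_1=6$, then either $9\mid m$, or $m=a\ell$ with $a\ge3$ and $\ell\equiv1\pmod3$ prime. By \cite{HM} and the element orders in \cite{Atlas}, we have $e_1=6$ and $S$ is as follows.
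\[
\begin{array}{cl}
\toprule
d&S\\\midrule
9&\PSL_2(8),\ \PSL_2(17),\ \PSL_2(19),\ J_3\\
10&\PSL_2(19),\ \PSL_3(4),\ \PSU_4(2),\ \PSU_5(2)\\
11&\PSU_5(2),\ M_{24}\\
12&\PSL_3(4),\ G_2(4),\ \mathit{Suz}\\\bottomrule
\end{array}
\]
Since $Q$ has order $d-6$ modulo $|g_2|$, some power of $g_2$ has prime order at least $5$, or order $9$, or order $16$ with $d=10$. This power has a $6$-dimensional eigenspace. The character tables \cite{Atlas} show that there is no such element in these representations.

Thus $e_1\ge7$, and the minimality of $m$ gives
\begin{equation}\label{e:m}
m\in\{25,27,32,33,35\}\quad\text{or}\quad m\ge44.
\end{equation}

\medskip\noindent\emph{Step 2: $S$ is not sporadic.}
Compare \eqref{e:phi} and \eqref{e:m} with the element orders in \cite{Atlas} and the minimal degrees in \cite{Jan}. This leaves only $S=\mathit{Co}_1$ with $(m,e_1,d)=(35,12,24)$. Then $g^5$ has order $7$ and a $12$-dimensional eigenspace. However, the elements of order $7$ have character value $-4$ or $3$, so their eigenspaces have dimension at most $6$.

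\medskip\noindent\emph{Step 3: $S$ is not alternating.}
Let $S=A_n$. By \eqref{e:m}, $n\ge12$. If $n\le14$, then $m\in\{33,35,45\}$ and $d\le24$. By \cite{HM}, $n=12$ and $V$ is a basic spin module of dimension $16$. So $m=35$, $e_1=12$ and $e_2=4$. Then $g_2$ has a power of order $5$ with a $12$-dimensional eigenspace. This contradicts the character values $-4$ and $1$ on elements of order $5$.

Let $n\ge15$, and let $\pi\in S_n$ be the image of $g$. For each prime $\ell\mid m$, let $\Omega_\ell$ be the set of fixed points of $\pi^{m/\ell}$. This is the union of the cycles of $\pi$ whose length is not divisible by the $\ell$-part of $m$. A $3$-cycle on $\Omega_\ell$ has a unique lift of order $3$ in $L$. This lift commutes with $g^{m/\ell}$, so it preserves $F_1$ and $U_1$. Hence these $3$-cycles do not generate $A_n$.

Cycles of length at most $2$ lie in every $\Omega_\ell$. So if any two cycles of $\pi$ lay in a common $\Omega_\ell$, then the sets $\Omega_\ell$ of size at least $3$ would form a connected cover, and the $3$-cycles would generate $A_n$. Thus $m$ is the least common multiple of two cycle lengths. It follows that either $m\le n$, or $m=ab$ with $a,b$ coprime, $3\le a<b$ and $a+b\le n$.

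We have $d\ge2^{\lfloor(n-3)/2\rfloor}$ if $L=2.A_n$ \cite{KT}, and $d\ge n(n-5)/4$ if $L=A_n$ \cite[Theorem 7]{Jam}. Both bounds exclude $m\le n$. So by \eqref{e:phi},
\[
d\le\varphi(a)\varphi(b)\le(n-2)^2/4,
\]
and $L=A_n$. Since $n(n-5)>(n-3)^2$, the numbers $a,b$ are primes with $a+b=n$ and $(b-a)^2\le n+4$. In particular $a\ge7$ and $b\ge11$.

Now $A_a\times A_b$ preserves $F_1$ and $U_1$. The element $g^b$ is a scalar multiple of an $a$-cycle and is trivial on $F_1$. As $A_a$ is simple, it is trivial on $F_1$, and the scalar is $1$. So the $a$-cycle has no eigenvalue $1$ on $U_1$, and the same holds for the $b$-cycle. Each composition factor of $U_1$ is therefore a tensor product of nontrivial modules for $A_a$ and $A_b$. These have dimensions at least $(a+1)/2$ and $b-2$. Hence $e_1\ge(a+1)(b-2)/2>\varphi(m)/2$, contrary to \eqref{e:phi}.

\medskip\noindent\emph{Step 4: $S\ne\PSL_2(s)$.}
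Suppose that $S=\PSL_2(s)$, and that $g$ has order $j>1$ modulo $\PGL_2(s)$. Write $s=s_0^j$. By Lang's theorem, the image of $g^j$ is conjugate into $\PGL_2(s_0)$, so $m\le j(s_0+1)$. From $(s-1)/2\le d<2m$ we get $s_0^j\le4j(s_0+1)$. This forces $m\le18$, contrary to \eqref{e:m}.

So the image of $g$ lies in a cyclic torus of $\PGL_2(s)$. By the character tables of $\SL_2(s)$ and $\GL_2(s)$, all but at most two of the $m$th roots of unity have the same multiplicity as eigenvalues of $g$. But at least $7$ of them have multiplicity one, and at least $m-\varphi(m)-1\ge4$ have multiplicity zero.

\medskip\noindent\emph{Step 5: $V$ is a Weil module.}
Now $S$ has Lie type over $\F_s$ with $p\nmid s$. Weil modules here are those of $\PSL_n(s)$ and $\PSU_n(s)$ with $n\ge3$, and of $\PSp_{2n}(s)$ with $n\ge2$ and $s$ odd.

The Main Theorem of \cite{DPZ} applies to a semisimple matrix, of prime power order greater than $2$ modulo scalars, with at most one repeated eigenvalue. It says that $V$ is then a Weil module, or $S$ lies in a list of small groups. No group in that list has an automorphism of prime power order at least $25$. So if $V$ is not a Weil module, then $m$ is not a prime power, $m\ge33$ and $d\le\varphi(m)$.

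Suppose that $S$ is exceptional, and let $j$ be the order of $g$ modulo $S$. Then $d\le\varphi(j)\,m/j$, and $m/j$ is an element order of $S$. Compare the largest element orders \cite{KS,GMPS} with the Landazuri--Seitz bounds \cite[Table 5.3.A]{KL}. This leaves only ${}^2B_2(8)$, ${}^2B_2(32)$, $G_2(4)$, ${}^3D_4(2)$ and ${}^2F_4(2)'$. None of them has an automorphism of composite order at least $33$ \cite{Atlas}.

So $S$ is classical. As $m\ge25$, \cite[Theorem 2.16]{GMPS} gives $m\le m_0$, where
\[
m_0=\frac{s^n-1}{s-1},\qquad s^{n-1}+2s,\qquad\frac{s^{n+1}}{s-1}
\]
for $\PSL_n(s)$, $\PSU_n(s)$, and the symplectic and orthogonal groups of rank $n$, respectively. If $m_0<44$, then \eqref{e:m} and \cite{Atlas} leave only $\PSU_6(2)$ with $m=33$. This gives $d\le20$, whereas the minimal degree is $21$. Thus $m_0\ge44$. For these groups, the lower bounds for the degrees of non-Weil modules, collected in \cite[Section 2.1]{DPZ}, all exceed $m_0-\sqrt{m_0}\ge\varphi(m)$. So $V$ is a Weil module.

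\medskip\noindent\emph{Step 6: $V$ is not a Weil module.}
Put $R=s^n$. Let $\widehat S$ be $\GL_n(s)$, $\GU_n(s)$ or $\Sp_{2n}(s)$, with centre $Z$ of order $z$. Since $m_0\ge44$, we have $d\ge55$, $42$ or $24$, respectively. Put $\delta=3$ in the linear case and $\delta=1$ otherwise. Then $R/z\le d+\delta$.

We recall the construction of Weil modules \cite{Ger,DZ}. The complex Weil representation of $\widehat S$ has degree $R$ and normalises an irreducible group $E$ of symplectic type. Here $W=E/Z(E)$ is the natural module, or its sum with the dual in the linear case. For a unique $p'$-character of $Z$, the reduction of the corresponding eigenspace has $V$ as a constituent. The other constituents have total dimension at most $\delta$. Each automorphism of $S$ fixing $V$ is induced by a matrix normalising $E$ and $\widehat S$. Field automorphisms act semilinearly on $W$, and the graph automorphism of $\PSL_n(s)$ exchanges its two summands.

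Take the generator of $\langle g_2\rangle$ given by Lemma~\ref{l:basic}(b), and let $\hat g$ be such a matrix for it, of finite $p'$-order. Then $\hat g$ preserves the eigenspace above. Projecting onto that eigenspace and using \eqref{e:trace}, we get
\begin{equation}\label{e:weil}
\frac d2-1-\delta\le\frac1z\sum_{\zeta\in Z}|C_W(\zeta\hat g)|^{1/2}.
\end{equation}

If $\hat g$ does not act on $W$ as an element of $\widehat S$, then every term of the sum is at most $\sqrt R$. But $\sqrt R<d/2-1-\delta$ for all our groups. The closest case is $\PSU_3(7)$, where $\sqrt{343}<19$.

So $\hat g$ acts as an element of $\widehat S$. The spaces $C_W(\zeta\hat g)$ are then independent, so the product of the terms is at most $R$. If every term is at most $R/4$, then by convexity the right side of \eqref{e:weil} is at most
\[
\frac{R/4+4+z-2}z\le\frac{d+\delta}4+1+\frac2z.
\]
This contradicts \eqref{e:weil} and the lower bounds for $d$.

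Hence some term exceeds $R/4$. Let $c$ be the codimension of the corresponding fixed space in the natural module. In the linear and unitary cases $c=1$ and $s\le3$. In the symplectic case $c=1$, or $c=2$ and $s=3$. In all these cases $|g_2|$ divides $24$, contrary to \eqref{e:GS}, unless $\zeta\hat g$ is a symplectic transvection with $s\ge5$. Then \eqref{e:weil} gives $(R-9)/4\le(R/\sqrt s+1)/2$. This is false, because $R\ge49$, and $R\ge125$ when $s=5$.

This contradiction completes the proof of Proposition~\ref{p:as}.\qed

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:class} and Corollary~\ref{c:main}}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:class}}
We apply Aschbacher's reduction over $k$ \cite{LS}. The irreducible group $H$ is imprimitive, or permutes the factors of a tensor decomposition, or normalises an irreducible group of symplectic type, or satisfies Hypothesis~\ref{hyp9}. These cases are settled by Proposition~\ref{p:imp}, Lemma~\ref{l:tensor}, Lemma~\ref{l:c6} and Proposition~\ref{p:as}.\qed

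\subsection{Proof of Theorem~\ref{t:main}}
A generating duo is absolutely irreducible with trace field $\F$. By Lemma~\ref{l:par} and Proposition~\ref{p:fields}, it suffices to count the non-generating classes among the $B_\bX(q)$ classes with these properties.

When $C$ holds and $p\nmid d+1$, Theorem~\ref{t:class}(b) describes exactly one class, and its trace field is $\F_p$. Its map $M$ has rank one, so it is not a class from Proposition~\ref{p:imp}(b). Its invariant quadratic form comes from the root lattice $A_d$, which has determinant $d+1$. The sign of this form is $\bigl(\frac p{d+1}\bigr)$, by quadratic reciprocity for odd $p$ and by \cite[p.~187]{KL} for $p=2$. The sum of $d$ squares over $\F_p$ has sign $\bigl(\frac{-1}p\bigr)^{d/2}$.

Let $\bX\ne\bL$. A class under Theorem~\ref{t:class}(a) is generating, because the invariant forms determine $\bY$. The classes under (b) and (c) are not generating. By the previous paragraph and Proposition~\ref{p:imp}, exactly $x_\bX$ of them have type $\bX$ and trace field $\F$.

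Let $\bX=\bL$. A class preserving a nondegenerate form is not generating. By Proposition~\ref{p:fields} there are $x'$ such classes. Here the bilinear and unitary cases exclude each other by the parity of the $e_i$, and for even $q$ an invariant bilinear form is alternating. Among the classes preserving no form, those under (a) are generating. Those under (c) are counted by the first two terms of $x_\bL$.

In every type, let $y$ be the number of non-generating classes not yet counted. They fall under Theorem~\ref{t:class}(d), so $y=0$ if $d>8$ or some $|g_i|>30$. In general, $H/Z(H)$ lies in a fixed finite list of groups. Each has boundedly many generating pairs and boundedly many irreducible projective representations, independently of $p$. A pair in $\PGL_d(k)$ has at most one lift to a duo, since $1$ must be the repeated eigenvalue of each element. So $y$ is bounded.\qed

\subsection{Proof of Corollary~\ref{c:main}}
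We drop the subscript $\bX$ and put $\nu=e_1e_2$, so that $\nu\ge2d-4$. Let $D=2\nu-d+1$ for $\bL$ and $\bU$, and $D=\nu-d/2$ otherwise. For $d>8$, Theorem~\ref{t:main} gives
\begin{equation}\label{e:split}
I-N\rg=(I-A)+(A-wB)+wx,
\end{equation}
and the three terms on the right are non-negative. The proof of Proposition~\ref{p:fields} gives
\[
I-A\le\sum_b b\,J(q,b),\qquad A-wB\le w(q)\sum_c\frac{A(q^{1/c})}{w(q^{1/c})},
\]
summed over the primes $b\mid\gcd(e_1,e_2)$ and the primes $c\mid h$. Here $\sum b\le\sqrt\nu\le d/2$. Also $J(q,b)\le q^{2\nu/b}$ for $\bL$ and $\bU$, and $J(q,b)\le q^{\nu/b}$ otherwise. Comparison with a geometric series gives $\sum_cq^{D/c}\le1.01\,q^{D/2}$, and the exponent improves to $D/3$ when $h$ is odd.

\medskip\noindent\emph{Part (b).}
For $\bL$ we have $q^{d-1}\le w(q)\le2q^{d-1}$. Also $x'\le1.5\,q^{D/2}$, and $x-x'\le\nu q/2\le0.02\,q^{D/2}$. So the three terms in \eqref{e:split} are at most $0.29$, $2.02$ and $3.04$ times $q^{d-1+D/2}$. Dividing by $N=q^{D+d-1}$ gives the bound.

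For $\bU$ we have $x=0$, all $b$ and $c$ are odd, and $w(q)/w(q_0)\le\frac32(q/q_0)^{d-1}$ for $q_0\le q$. Hence
\[
N(1-\rg)\le1+\tfrac d2\,q^{2\nu/3}+1.52\,q^{d-1+D/3}\le2q^{d-1+D/3},
\]
and \eqref{e:Nbd} gives the bound.

For $\bSp$ and $\bO^\pm$ we have $\nu\ge16$. An odd prime $b$ occurs only if $\nu\ge36$, and the odd primes $b$ have sum at most $\sqrt\nu/2$. So $I-A\le2.05\,q^{\nu/2}$. Next, $w\le1.6\,q^{d/2}\le1.6\,q^{\nu/4+1}$. Since $x\le1$ for even $q$ and $x\le1+\nu/2$ for odd $q$, this gives $wx\le0.54\,q^{\nu/2}$. Finally $w(q)/w(q_0)\le(q/q_0)^{d/2}$. Therefore
\[
N(1-\rg)\le2.6\,q^{\nu/2}+1.01\,[h>1]\,q^{(\nu+d)/3},
\]
and again \eqref{e:Nbd} applies.

For $5\le d\le8$, the same estimates hold with other constants. The extra term $wy/N$ is $O(q^{-D})$, which is within the stated bounds.

To see that the exponents are attained, fix $e_1,e_2$ and let $q$ grow. For $\bSp$ and $\bO^\pm$ with $4\mid\gcd(e_1,e_2)$, we have $I-A\ge2J(q,2)$, which has order $q^{\nu/2}$. For the other exponents, take $h=2$ for $\bL$ and $h=3$ otherwise, with $h\nmid e_1e_2$. Then $(A-wB)/N=w(q)A(q^{1/h})/(w(q^{1/h})N)$, which has order $q^{-D(1-1/h)}$.

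\medskip\noindent\emph{Part (a).}
Let $\bX=\bL$. By \eqref{e:IL}, $I/N\ge\omega(e_2)-2q^{-\nu}$. So part (b) gives $\rg\ge\omega(e_2)-7q^{-D/2}$. Now $\omega(e_2)-\omega(\infty)>q^{-e_2-1}/4$, and $D/2\ge e_2+8$ for $d>8$. Hence $\rg>\omega(\infty)$. As $e_2\to\infty$, the rank of a random $M$ tends to infinity in probability. So $I/N\to\omega(\infty)$, and this value is the infimum.

Let $\bX\ne\bL$. We must show that $1-\rg\le991/119296=0.0083\ldots$. Note that $h>1$ implies $q\ge8$. Part (b) therefore suffices, unless $\bX\in\{\bSp,\bO^\pm\}$, $q=2$ and
\[
(e_1,e_2)\in\{(8,2),(12,2),(6,4),(10,2)\}.
\]
In the first three cases $J(2,2)=0$, so $N(1-\rg)\le1+wx$. This is $1$ for $(8,2)$, where $x=0$, and it is at most $196$ in the other two cases. Now \eqref{e:Nbd} is enough.

Finally let $(e_1,e_2)=(10,2)$, so that $w=99$. The number $I_\bU(2;5,1)$ counts the nonzero isotropic vectors of the unitary space $\F_4^5$, and equals $495$. A map $M$ is a symplectic parameter exactly when its image is totally isotropic. Hence $N_\bSp=2^{10}+1023\cdot2^9=524800$.

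Let $P_i$ be the quadratic form on $U_i$. The form on $F_1\cong U_2$ is $u\mapsto P_2(u)-P_1(uM)$. So $V$ has plus type exactly when this form is anisotropic, that is, when the image of $M$ is totally singular. The minus type spaces over $\F_2$ of dimensions $10$ and $8$ have $495$ and $119$ nonzero singular vectors. Therefore
\[
N_{\bO^+}=1+3\cdot495+495\cdot2\cdot119=119296,\qquad N_{\bO^-}=N_\bSp-N_{\bO^+}=405504.
\]
For $\bSp$ and $\bO^-$ we have $N(1-\rg)\le1+990+99$, which is small enough. For $\bO^+$ we have $x=0$, because $\bigl(\frac2{13}\bigr)=-1$. So $N(1-\rg)=1+990$, and $\rg=118305/119296$.\qed

\end{document}
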